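\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\title{A TSSCPP analogue of the $-1$ in an alternating sign matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Striker expanded the tournament generating function, which refines the $2$-enumeration of alternating sign matrices (ASMs), as a sum over totally symmetric self-complementary plane partitions (TSSCPPs). We first replace the inner sums of that expansion by products. We then pass from the $2$-enumeration to the $x$-enumeration for every $x$: TSSCPPs can be matched with $n\times n$ ASMs so that the number $E$ of upsets of the TSSCPP and the number $N$ of $-1$ entries of the ASM always satisfy $\binom{n-1}{2}\le E+2N\le\binom n2$. The length of this interval is asymptotically optimal, and the correlation of $E$ and $N$ is $-1+O(1/n)$.
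\end{abstract}

\maketitle

\section{Introduction}

An alternating sign matrix (ASM) is a square matrix over $\{0,1,-1\}$ in which the nonzero entries of each row and column read $1,-1,\ldots,-1,1$. A totally symmetric self-complementary plane partition (TSSCPP) is a plane partition in a cubical box which is fixed by complementation and by every permutation of the axes. There are as many $n\times n$ ASMs as TSSCPPs in a box of side $2n$. Robbins and Rumsey~\cite{RR} wrote the tournament generating function as a sum over ASMs, with a factor $1+\lambda$ for each $-1$. Striker~\cite{S} wrote it as a sum over TSSCPPs, motivated by the question of what corresponds to the $-1$ on that side. Her expansion involves a further sum over row shuffles and leaves the question open. The number of $-1$ entries has a known counterpart for descending plane partitions~\cite{BDZ}, but the comparisons with TSSCPPs in the literature treat boundary statistics~\cite{FZ,GM} or special subsets~\cite{HS}.

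In this paper we remove the row shuffles from Striker's expansion (Theorem~\ref{thm:product}), and then show that her upset statistic already records the number of $-1$ entries. If a TSSCPP is viewed as a tournament, half the number of games which are \emph{not} upsets has the distribution of the number of $-1$ entries, up to an error between $0$ and $(n-1)/2$ (Theorem~\ref{thm:main}, our main result). Both statistics are typically of order $n^2$. Their standard deviations are at least of order $n$, while that of the error is $O(\sqrt n)$ (Theorem~\ref{thm:var}).

\section{TSSCPP arrays and tournaments}

Let $A_n$ be the set of $n\times n$ ASMs, and let $N(A)$ be the number of $-1$ entries of $A$. We use the following arrays, which are denoted $Y_n(\{b,r,(g),y\})$ in~\cite{S} and are shown there to be in bijection with TSSCPPs in a box of side $2n$.

\begin{definition}
Let $Y_n$ be the set of integer arrays $\alpha=(\alpha_{i,j})$, $1\le i\le n$, $0\le j\le n-i$, such that $\alpha_{i,0}=i$ and, for $j\ge1$,
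\[
\alpha_{i+1,j-1}-1\le\alpha_{i,j}\le\alpha_{i+1,j-1},\qquad \alpha_{i,j-1}\le\alpha_{i,j}.
\]
The entry $\alpha_{i,j}$ with $j\ge1$ records the game between players $i$ and $i+j$, which is an \emph{upset} if $\alpha_{i,j}=\alpha_{i+1,j-1}$. Let $E(\alpha)$ be the number of upsets and let $V(\alpha)=\binom n2-E(\alpha)$.
\end{definition}

Summing along diagonals gives $V(\alpha)=\sum_{j}(j+1-\alpha_{1,j})$, so $V$ can be read from the first row. It also has a meaning in terms of lattice paths. Send $\alpha_{i,j}$ to the point $(\alpha_{i,j}+j-1,\,1-i)$. For $1\le m\le n-1$ the diagonal $i+j=m+1$ becomes a path from $(m,-m)$ to the horizontal axis, with a step $(1,1)$ for each upset and a step $(0,1)$ for each other game. The rows of $\alpha$ weakly increase exactly when these paths are disjoint. This is the path model for TSSCPPs used in~\cite{DZ2}, and $V(\alpha)$ is its number of vertical steps.

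In the ASM arrays of~\cite{S}, a $-1$ is an entry lying strictly between its west and southwest neighbors. Call an entry of $\alpha\in Y_n$ \emph{forced} if it equals both of these neighbors, and let $F(\alpha)$ be the number of forced entries.

\begin{theorem}\label{thm:product}
For $j\ge1$ let $w_{i,j}(\alpha)$ be $x_i$ if $\alpha_{i,j}$ is not an upset, $\lambda x_{i+j}$ if it is an upset which is not forced, and $x_i+\lambda x_{i+j}$ if it is forced. Then
\[
\prod_{1\le i<j\le n}(x_i+\lambda x_j)=\sum_{\alpha\in Y_n}\ \prod_{i,j\ge1,\ i+j\le n}w_{i,j}(\alpha).
\]
In particular $(1+\lambda)^{\binom n2}=\sum_{\alpha\in Y_n}\lambda^{E(\alpha)}(1+\lambda^{-1})^{F(\alpha)}$.
\end{theorem}

\begin{proof}
Fill the rows from bottom to top, each from left to right. On reaching $\alpha_{i,j}$ we have $\alpha_{i,j-1}\le\alpha_{i+1,j-1}$. This is clear for $j=1$, and for $j\ge 2$ the entry $\alpha_{i+1,j-2}$ lies between the two. If the inequality is strict there are two choices for $\alpha_{i,j}$, of weights $x_i$ and $\lambda x_{i+j}$. Otherwise there is one choice, which is forced. The choices therefore have total weight $x_i+\lambda x_{i+j}$, whatever the earlier entries are.
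\end{proof}

The last identity has exactly the form of the Robbins--Rumsey formula. However, $F$ is not distributed like $N$: for $n=4$ their generating functions are $26+13x+3x^2$ and $24+16x+2x^2$. Counting tournaments only tests the $x$-enumeration $\sum_A x^{N(A)}$ at $x=2$. To reach the other values of $x$ we use link patterns.

\section{Link patterns}

We work over $\mathbb Q(q)$ and write
\[
\tau=q+q^{-1},\qquad [z,w]=\frac{qz-q^{-1}w}{q-q^{-1}}.
\]
Note that $[z,z]=z$, $[z,q^2z]=0$, and $[q^2z,z]=\tau qz$.

A \emph{link pattern} of size $n$ is a noncrossing perfect matching of $1,\ldots,2n$. Let $\rho$ be the pattern which matches $i$ with $2n+1-i$. We use two linear maps on the spaces spanned by link patterns. The map $\cup_i$ inserts an arc at positions $i,i+1$. The map $\cap_i$ joins the points $i$ and $i+1$ and removes them, replacing a closed loop, if one forms, by a factor $\tau$. Thus $\cap_i\cup_i=\tau$ and $\cap_{i\pm1}\cup_i=1$. Put
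\begin{equation}\label{eq:R}
e_i=\cup_i\cap_i,\qquad R_i(z,w)=[w,z]+\frac{z-w}{q-q^{-1}}\,e_i .
\end{equation}
Since $e_i^2=\tau e_i$ and $\cap_ie_i=\tau\cap_i$, we have
\begin{equation}\label{eq:unit}
R_i(w,z)R_i(z,w)=[z,w][w,z],\qquad \cap_iR_i(z,w)=[z,w]\cap_i .
\end{equation}

We will need the polynomial solution of the quantum Knizhnik--Zamolodchikov equation. We quote it from~\cite[\S3.1]{DZ2}, replacing $q$ by $-q$ and dividing by $(q-q^{-1})^{n(n-1)}$. The sum rule~\eqref{eq:sum} was conjectured by Di Francesco~\cite{DF}, reduced to a constant term identity in~\cite{DZ2}, and completed by Zeilberger~\cite{Z}; see also~\cite{FZ,ZJ}.

\begin{theorem}[Di Francesco--Zinn-Justin, Zeilberger]\label{thm:qkz}
There is a linear combination $\Psi_n=\sum_\sigma\Psi_\sigma\,\sigma$ of link patterns of size $n$, whose coefficients are homogeneous polynomials of degree $n(n-1)$ in $z_1,\ldots,z_{2n}$, such that $\Psi_\rho=\prod_{1\le i<j\le n}[z_i,z_j][z_{n+i},z_{n+j}]$ and
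\begin{equation}\label{eq:exch}
[z_i,z_{i+1}]\,\Psi_n(\ldots,z_{i+1},z_i,\ldots)=R_i(z_i,z_{i+1})\,\Psi_n(\ldots,z_i,z_{i+1},\ldots)\qquad(1\le i<2n).
\end{equation}
Each $\psi_\sigma(\tau)=\Psi_\sigma(1,\ldots,1)$ is a polynomial in $\tau$, and
\begin{equation}\label{eq:sum}
\sum_\sigma\psi_\sigma(\tau)=\sum_{\alpha\in Y_n}\tau^{V(\alpha)}.
\end{equation}
\end{theorem}

A recurrence of the following kind appears in~\cite{DZ2}. We derive it because we need the exact constant. Here $\Psi_0$ is the empty pattern.

\begin{lemma}\label{lem:rec}
For $1\le i<2n$ and $w=(w_1,\ldots,w_{2n-2})$,
\begin{equation}\label{eq:rec}
\Psi_n(w_1,\ldots,w_{i-1},z,q^2z,w_i,\ldots,w_{2n-2})
=q^{i-n}\prod_{j<i}[w_j,z]\prod_{j\ge i}[q^2z,w_j]\cdot{\cup_i}\Psi_{n-1}(w).
\end{equation}
\end{lemma}

\begin{proof}
Call the left side $L_i$. Since $R_i(z,q^2z)=qz(\tau-e_i)$, equation~\eqref{eq:exch} gives $\tau L_i=e_iL_i$. So $L_i$ lies in the image of $\cup_i$, and~\eqref{eq:rec} holds with $\Psi_{n-1}(w)$ replaced by some vector $G_i$ of rational functions in $z$ and $w$. Two applications of~\eqref{eq:exch} give
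\[
[z,w_i][q^2z,w_i]\,L_{i+1}=R_i(z,w_i)R_{i+1}(q^2z,w_i)\,L_i.
\]
Expanding with $e_{i+1}\cup_i=\cup_{i+1}$, $e_i\cup_{i+1}=\cup_i$, and $e_i\cup_i=\tau\cup_i$, we find
\[
R_i(z,w_i)R_{i+1}(q^2z,w_i)\,{\cup_i}=q\,[z,w_i][w_i,z]\,{\cup_{i+1}}.
\]
Hence $G_{i+1}=G_i$; call the common value $G$. The case $i=1$ shows that $G$ satisfies~\eqref{eq:exch} in the variables $w$. The case $i=n$ shows that $G$ and $\Psi_{n-1}$ have the same coefficient of $\rho$.

By~\eqref{eq:exch}, the linear functionals over $\mathbb Q(q)$ which annihilate $G-\Psi_{n-1}$ form a space closed under composition with every $e_i$. This space is nonzero, and the link pattern representation of the Temperley--Lieb algebra is irreducible over $\mathbb Q(q)$. So the space contains every functional, and $G=\Psi_{n-1}$.
\end{proof}

\section{Connections between upsets and $-1$ entries}

Call a bijection $\Phi:Y_n\to A_n$ \emph{monotone} if $V(\alpha)<V(\beta)$ implies $N(\Phi(\alpha))\le N(\Phi(\beta))$. One obtains such a bijection by sorting $Y_n$ by $V$ and $A_n$ by $N$, breaking ties in any way, and pairing the two lists. For any bijection $\Phi$, define the \emph{defect} of $\alpha$ to be
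\[
d(\alpha)=V(\alpha)-2N(\Phi(\alpha)).
\]

\begin{theorem}\label{thm:main}
For every $n\ge1$, every monotone bijection $\Phi:Y_n\to A_n$ satisfies
\[
\binom{n-1}2\le E(\alpha)+2N(\Phi(\alpha))\le\binom n2\qquad\text{for all }\alpha\in Y_n.
\]
Thus the $x$-enumeration of ASMs has the expansion
\begin{equation}\label{eq:main}
\sum_{A\in A_n}x^{N(A)}=\sum_{\alpha\in Y_n}x^{(V(\alpha)-d(\alpha))/2}\qquad\text{with}\quad 0\le d(\alpha)\le n-1 .
\end{equation}
\end{theorem}

For $n=4$ the $42$ pairs are distributed as follows.
\[
\begin{array}{c|ccccccc}
V&0&1&2&3&4&5&6\\\hline
N=0&1&6&11&6&&&\\
N=1&&&&6&8&2&\\
N=2&&&&&&1&1
\end{array}
\]

The proof rests on two lemmas. The first shows that the polynomials $\psi_\sigma$ of~\eqref{eq:sum}, added with different weights, give the $\tau^2$-enumeration of ASMs. The second shows that no cancellation occurs in either sum.

Let $c(\sigma)$ be the number of loops in the union of the matchings $\sigma$ and $\rho$, so $1\le c(\sigma)\le n$. The functional $\tr_n=\cap_1\cap_2\cdots\cap_n$ sends $\sigma$ to $\tau^{c(\sigma)}$. We identify link patterns with the diagram basis of the Temperley--Lieb algebra $TL_n(\tau)$, taking the point $j$ as the $j$th output and the point $2n+1-j$ as the $j$th input. For $i<n$, the maps $e_i$ and $e_{2n-i}$ are then left and right multiplication by the $i$th generator $\epsilon_i$. The map $\cup_n$ is the inclusion of $TL_{n-1}$ in $TL_n$, and $\tr_n$ is the Markov trace. In particular $\tr_n e_i=\tr_n e_{2n-i}$.

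Weights $\tau^2$ on the $-1$ entries have appeared in related settings. De Gier, Pyatov, and Zinn-Justin~\cite{GPZ} found them for vertically symmetric ASMs, using the equation with reflecting boundaries, and Hagendorf~\cite{H} found them in a spin one chain. Traces of lattice models like the one in Lemma~\ref{lem:pos} are computed with shuffle algebras by Garbali and Gunna~\cite{GG}. Our proofs of both lemmas follow Korepin's interpolation method~\cite{Ko}.

\begin{lemma}\label{lem:trace}
$\displaystyle\sum_\sigma\tau^{c(\sigma)}\psi_\sigma(\tau)=\sum_{A\in A_n}\tau^{n+2N(A)}$.
\end{lemma}

\begin{proof}
Give the entry $A_{ij}$ of an ASM the weight $\tau$ if it is $1$ and $\tau x_iy_j$ if it is $-1$. If it is $0$, give it the weight $[x_i,y_j]$ when the sum of the entries to its left equals the sum of the entries above it, and $[y_j,x_i]$ otherwise. Let $K_n(x;y)$ be the sum over $A_n$ of the product of the weights. It is homogeneous of degree $n(n-1)$.

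Up to a constant and a power of $\prod_i x_iy_i$, this is the six-vertex partition function with domain wall boundary and weights $qt-(qt)^{-1}$, $qt^{-1}-q^{-1}t$, $q^2-q^{-2}$, where $t^2=x_i/y_j$. It is therefore symmetric in $x$ and in $y$~\cite{Ko,Ku}. A quarter turn of the matrix exchanges the two kinds of zeros, so also $K_n(x;y)=K_n(y;x)$. If $y_1=q^2x_1$, only matrices with $A_{11}=1$ contribute. By symmetry, for lists $x',y'$ of length $n-1$ we obtain
\begin{equation}\label{eq:kor}
K_n(x',z;\,y',q^2z)=\tau\prod_{j=1}^{n-1}[y'_j,z][q^2z,x'_j]\cdot K_{n-1}(x';y').
\end{equation}

Now put
\[
Z_n=\tr_n\Psi_n(z_1,\ldots,z_n,z_n,\ldots,z_1),\qquad Z'_n=K_n(z_1,\ldots,z_n;z_1,\ldots,z_n).
\]
We show by induction that $Z_n=Z'_n$; the lemma is the case $z_1=\cdots=z_n=1$. Both equal $1$ for $n=0$ and $\tau$ for $n=1$. Let $n\ge2$.

First, $Z_n$ is symmetric. Indeed, exchanging $z_i$ and $z_{i+1}$ in both halves acts on $\Psi_n$ by
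\[
\frac{R_{2n-i}(z_{i+1},z_i)\,R_i(z_i,z_{i+1})}{[z_{i+1},z_i]\,[z_i,z_{i+1}]}.
\]
Under the trace we may replace $R_{2n-i}$ by $R_i$, and the operator becomes the identity by~\eqref{eq:unit}.

Next set $z_n=0$. Equation~\eqref{eq:rec} with $i=n$ and $z=0$ gives $Z_n=\tau\prod_{j<n}[z_j,0][0,z_j]\cdot Z_{n-1}$. Equation~\eqref{eq:kor} gives the same recurrence for $Z'_n$.

Finally set $z_{n-1}=z$ and $z_n=q^2z$. Write $u=(z_1,\ldots,z_{n-2})$, let $\bar u$ be its reversal, and let $Q=\prod_{j\le n-2}[z_j,z][q^2z,z_j]$. Equation~\eqref{eq:rec} with $i=n-1$, together with $\cap_n\cup_{n-1}=1$, gives
\[
Z_n=\tau q^2z^2Q\,\tr_{n-1}\Psi_{n-1}(u,q^2z,z,\bar u).
\]
By~\eqref{eq:unit} and~\eqref{eq:exch}, $\cap_{n-1}\Psi_{n-1}$ is symmetric in its two middle variables. We may therefore exchange them and apply~\eqref{eq:rec} again, which yields
\[
Z_n=\tau^2q^2z^2Q^2\,Z_{n-2}(u).
\]
On the other side, two applications of~\eqref{eq:kor} and the identity $K_{n-1}(x;y)=K_{n-1}(y;x)$ give
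\[
Z'_n=\tau q^2z^2Q\,K_{n-1}(u,q^2z;\,u,z)=\tau^2q^2z^2Q^2\,Z'_{n-2}(u).
\]

By induction and symmetry, $Z_n-Z'_n$ is divisible by $\prod_iz_i\prod_{i\ne j}(z_j-q^2z_i)$, which has degree $n^2$. Since $Z_n-Z_n'$ is homogeneous of degree $n(n-1)$, it is zero.
\end{proof}

The next property was observed in small cases in earlier work; see~\cite[\S1.2]{DZ2}. We include a proof, which uses the three-state vertex model of Perk and Schultz~\cite{PS}.

\begin{lemma}\label{lem:pos}
The coefficients of each $\psi_\sigma(\tau)$ are nonnegative integers.
\end{lemma}

\begin{proof}
Let $\widetilde W$ have basis $v_0,v_1,v_2$ and let $W$ be the span of $v_1,v_2$. Define $U$ on $\widetilde W\otimes\widetilde W$ by
\[
U(v_a\otimes v_b)=
\begin{cases}
v_b\otimes v_a+q\,v_a\otimes v_b& a<b,\\
v_b\otimes v_a+q^{-1}v_a\otimes v_b& a>b,\\
\tau\,v_0\otimes v_0& a=b=0,\\
0& a=b\neq0.
\end{cases}
\]
Let $U_i$ act on factors $i,i+1$ of a tensor power. These operators satisfy the Hecke relations $U_i^2=\tau U_i$ and $U_iU_{i+1}U_i-U_i=U_{i+1}U_iU_{i+1}-U_{i+1}$. So the operators $R_i(z,w)$ of~\eqref{eq:R}, with $U_i$ in place of $e_i$, satisfy the Yang--Baxter equation~\cite{PS}. On $W^{\otimes n}$ the map $\epsilon_i\mapsto U_i$ is the usual faithful representation of $TL_n$.

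Attach a parameter to each tensor position, and apply $R_i(z,w)$ whenever the parameters $z,w$ in positions $i,i+1$ are swapped. If no two parameters are swapped twice, the Yang--Baxter equation says that the resulting operator depends only on the initial list and the permutation. Let $M_n$ be the operator on $\widetilde W^{\otimes2n}$ which takes $(x_1,\ldots,x_n,y_1,\ldots,y_n)$ to $(y_1,\ldots,y_n,x_1,\ldots,x_n)$. Define $P_n(x;y)$ on $W^{\otimes n}$ by letting $v_0^{\otimes n}\otimes P_n\xi$ be the part of $M_n(v_0^{\otimes n}\otimes\xi)$ whose first $n$ factors are $v_0$.

Expand $P_n$ according to the positions of the factors $v_0$ after each swap. Write $0$ for $v_0$ and $\bullet$ for a factor in $W$, and put $s=(x-y)/(q-q^{-1})$. Once the factors $v_0$ are erased, a swap of $x$ with $y$ acts on $W^{\otimes n}$ as follows, for a suitable $k$:
\[
\begin{array}{c|c|c|c|c}
00\to00&0{\bullet}\to0{\bullet}&{\bullet}0\to{\bullet}0&0{\bullet}\leftrightarrow{\bullet}0&{\bullet}{\bullet}\to{\bullet}{\bullet}\\\hline
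[x,y]&x&y&s&[y,x]+s\,\epsilon_k
\end{array}
\]
Thus $P_n$ lies in $TL_n$, and its coefficients are homogeneous of degree $n^2$. The parameter $x_i$ starts on a $0$ and ends on a $\bullet$. It passes from $0$ to $\bullet$ exactly at the swaps of weight $x$, and back exactly at the swaps of weight $y$. So in every term it takes part in one more swap of the first kind than of the second. It follows that
\[
\Xi_n(z_1,\ldots,z_{2n})=\frac{P_n(x;y)}{x_1\cdots x_n},\qquad\text{where } x_i=qz_i,\quad y_i=q^{-1}z_{2n+1-i},
\]
is a homogeneous polynomial of degree $n(n-1)$. When all $z_i=1$ we have $[x,y]=\tau$, $xy=s=1$, and $[y,x]=0$. Each term of $\Xi_n(1,\ldots,1)$ is then a power of $\tau$ times a product of generators, hence a nonnegative power of $\tau$ times a link pattern. It remains to show that $\Xi_n=\Psi_n$. This is clear for $n=1$.

We may swap $x_i$ with $x_{i+1}$ either before or after $M_n$, and likewise $y_i$ with $y_{i+1}$. Since $R(z,w)$ acts on $v_0\otimes v_0$ by $[z,w]$, this gives
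\begin{align*}
[x_i,x_{i+1}]\,P_n(\ldots,x_{i+1},x_i,\ldots;y)&=R_i(x_i,x_{i+1})\,P_n(x;y),\\
[y_{i+1},y_i]\,P_n(x;\ldots,y_{i+1},y_i,\ldots)&=P_n(x;y)\,R_i(y_{i+1},y_i).
\end{align*}
So $\Xi_n$ satisfies~\eqref{eq:exch} for every $i\ne n$.

Now let $x=(x',u)$ and $y=(y',u)$, which means $z_{n+1}=q^2z_n$. The swap of $x_n$ with $y_n$ is the only one involving position $2n$, and it is the scalar $R(u,u)=u$. Without it, the remaining swaps take $(x',u,y')$ to $(y',u,x')$ and exchange no pair twice. We may instead move $u$ to the far left, apply $M_{n-1}$, and then move $u$ to the right past $y'$. The first and last stages involve only the first $n$ positions, which hold $v_0$. Therefore
\[
P_n(x',u;y',u)=u\prod_{i<n}[x_i,u][u,y_i]\cdot{\cup_n}P_{n-1}(x';y'),
\]
which is~\eqref{eq:rec} for $\Xi_n$ with $i=n$. By induction $\Xi_n-\Psi_n$ vanishes when $z_{n+1}=q^2z_n$. By~\eqref{eq:exch} for the indices other than $n$, it then vanishes whenever $z_j=q^2z_i$ with $i\le n<j$. These are $n^2$ hyperplanes and the degree is $n(n-1)$, so $\Xi_n=\Psi_n$.
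\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:pos} we can form a finite set $\Omega$ in which the number of elements labeled $(\sigma,k)$ is the coefficient of $\tau^k$ in $\psi_\sigma$. By~\eqref{eq:sum} there is a bijection $Y_n\to\Omega$ under which $V=k$. By Lemma~\ref{lem:trace} there is a bijection $\Omega\to A_n$ under which $k+c(\sigma)=n+2N$. Their composition $\Phi_0$ has defect
\begin{equation}\label{eq:defect}
d=n-c(\sigma)\in\{0,\ldots,n-1\}.
\end{equation}

If a bijection fails to be monotone at a pair $\alpha,\beta$, exchange their images. The two new defects lie strictly between the two old ones and have the same sum. So the bounds on $d$ persist, and $\sum_\alpha d(\alpha)^2$ decreases. Starting from $\Phi_0$, we thus reach a monotone bijection with $0\le d\le n-1$. All monotone bijections give the same multiset of pairs $(V,N)$, namely the one obtained by pairing the two sorted lists. So they all satisfy these bounds, and substituting $V=\binom n2-E$ completes the proof.
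\end{proof}

No bijection can do substantially better.

\begin{proposition}
For $n\ge2$ and any bijection $\Phi:Y_n\to A_n$, we have $\max d-\min d\ge n-\dfrac{3n}{2\log n}$.
\end{proposition}

\begin{proof}
The array $\alpha_{i,j}=i+j$ has $V=0$, so $\min d\le0$. Let $m=\max d$. The $n!$ arrays sent to permutation matrices have $V\le m$, and an array is determined by its set of upsets. Hence
\[
(n/e)^n\le n!\le\sum_{k\le m}\binom{\binom n2}{k}\le n^m\left(1+\frac1n\right)^{\binom n2}\le n^me^{n/2}.
\]
Taking logarithms gives the result.
\end{proof}

\section{Large ASMs and TSSCPPs}

Theorem~\ref{thm:main} lets us carry results on the six-vertex model over to TSSCPPs. Probabilities on $Y_n$ and $A_n$ refer to the uniform distribution.

\begin{corollary}\label{cor:free}
For every real $\tau>0$, the ratio of $\sum_{\alpha\in Y_n}\tau^{V(\alpha)}$ to $\sum_{A\in A_n}\tau^{2N(A)}$ lies between $1$ and $\tau^{n-1}$. For fixed $0<\gamma<\pi/2$,
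\[
\sum_{\alpha\in Y_n}(2\cos\gamma)^{V(\alpha)}=\left(\frac{\pi\sin\gamma}{2\gamma}\right)^{n^2}e^{O(n)}.
\]
Both $V/n^2$ and $2N/n^2$ converge in probability to $\frac{\sqrt3}{\pi}-\frac13\approx0.218$.
\end{corollary}

\begin{proof}
The first statement follows from~\eqref{eq:main}. Bleher and Fokin~\cite{BF} proved that the domain wall partition function with weights $\sin\gamma$, $\sin\gamma$, $\sin2\gamma$ is $(\pi\sin^2\gamma/(2\gamma))^{n^2}e^{O(n)}$. This partition function equals $(\sin\gamma)^{n^2}\sum_A\tau^{n+2N(A)}$ with $\tau=2\cos\gamma$, which gives the second statement. At $\tau=1$, the derivative of $\log(\pi\sin\gamma/(2\gamma))$ with respect to $\log\tau$ is $\frac{\sqrt3}\pi-\frac13$. The last statement follows by applying Markov's inequality to $\tau^V$ and $\tau^{2N}$, with $\tau$ slightly above and slightly below $1$.
\end{proof}

The agreement between $V$ and $2N$ extends to their fluctuations.

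\begin{theorem}\label{thm:var}
There are constants $C,\kappa>0$ such that, for all large $n$ and every monotone bijection $\Phi$,
\[
\Var(d)\le Cn\qquad\text{and}\qquad\Var(N)\ge\kappa n^2 .
\]
Consequently the correlation of $E(\alpha)$ and $N(\Phi(\alpha))$ is $-1+O(1/n)$.
\end{theorem}

\begin{proof}
We begin with the upper bound. The exchanges in the proof of Theorem~\ref{thm:main} preserve the mean of $d$ and decrease its variance. By~\eqref{eq:defect}, it is enough to bound the variance of $c(\sigma)$ when $\sigma$ has probability proportional to $\psi_\sigma(1)$.

This distribution has the following description~\cite{DZ1}, \cite[\S1]{DZ2}. Divide a semi-infinite cylinder of circumference $2n$ into unit squares. In each square, independently and with equal probabilities, join the midpoints of the sides by one of the two noncrossing pairs of arcs. Almost surely all strands are finite, and $\sigma$ is the resulting matching of the $2n$ boundary points. The strands are the interfaces of critical bond percolation on a square lattice.

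Call a square \emph{pivotal} if changing its arcs changes $\sigma$. If we erase the arcs of a pivotal square, all four loose ends must lead to the boundary. Changing the square then reconnects two arcs of $\sigma$, and so alters $c(\sigma)$ by at most $1$. By the Efron--Stein inequality, $\Var(c)$ is at most the expected number of pivotal squares.

A pivotal square in row $k$ has four alternating percolation arms crossing the box of radius $\min(k,n)-1$ around it. By the four-arm bound~\cite[Appendix~B]{SS}, this has probability at most $C_1\min(k,n)^{-1-\varepsilon}$ for absolute constants $C_1,\varepsilon>0$. If $k>n$, the strands must also cross $\lfloor k/n\rfloor-1$ disjoint bands of $n$ rows lying between this box and the boundary. By the Russo--Seymour--Welsh theorem and Harris's inequality, each band independently contains an open circuit around the cylinder with probability at least some absolute $\delta>0$. No strand crosses such a circuit. Therefore
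\[
\Var(c)\le2nC_1\Bigl(\sum_{k\le n}k^{-1-\varepsilon}+n^{-1-\varepsilon}\sum_{k>n}(1-\delta)^{\lfloor k/n\rfloor-1}\Bigr)=O(n).
\]

For the lower bound, encode $A$ by its corner sums $h(i,j)=\sum_{i'\le i,\,j'\le j}A_{i'j'}$, where $0\le i,j\le n$. These are exactly the integer arrays with the appropriate boundary values and with increments $0$ or $1$ in each coordinate. The entries of $A$ are the mixed second differences of $h$. On a block $[a,a+L]\times[b,b+L]$ consider the four functions
\[
f_1=h(a,j)+i-a,\qquad f_2=h(a+L,j),\qquad f_3=h(i,b)+j-b,\qquad f_4=h(i,b+L).
\]
Each has increments $0$ or $1$, is at least $h$, and equals $h$ on one side of the block. So $\min_rf_r$ is a valid filling of the block with the same boundary values as $h$.

Each $f_r$ has mixed differences zero. A nonzero entry of this filling therefore requires a unit square on whose corners some inequality $f_r\le f_t$, with $r<t$, is sometimes true and sometimes false. Each of the six pairs accounts for at most $2L$ such squares. Indeed, $f_1-f_2$ increases by $1$ with $i$ and changes by at most $1$ with $j$; the same holds for $f_3-f_4$ with $i$ and $j$ exchanged; and the other four differences are monotone in each coordinate. Thus every block has a filling with at most $12L$ nonzero entries.

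Take $L=100$, choose $\lfloor n/L\rfloor^2$ blocks in a grid, and condition on $h$ outside their interiors. The fillings of the blocks are then independent and uniform, with at most $2^{L^2}$ possibilities each. If $A$ has more than $12L$ nonzero entries in a block, the number of nonzero entries in that block is not conditionally constant. The block then contributes at least $2^{-2L^2}$ to the conditional variance of $n+2N$, the total number of nonzero entries. By Corollary~\ref{cor:free}, for large $n$ the expected number of such blocks is at least $(0.2n^2-12n^2/L-2nL)/L^2$. This proves $\Var(N)\ge\kappa n^2$.

Finally, $V=2N+d$, so for large $n$ the correlation $r$ of $V$ and $N$ is positive and satisfies $1-r^2\le\Var(d)/\Var(2N)=O(1/n)$. The correlation of $E$ and $N$ is $-r$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:var} show that a $-1$ in an ASM corresponds to two games which are not upsets in a TSSCPP. They stop short of an exact analogue. The statistic $(V-d)/2$ has precisely the distribution of $N$, but $d$ is defined by sorting, and we have no rule which reads it directly from the array. Nor do our bijections control the inversion number. By Lemma~\ref{lem:trace}, any direct rule attaching a link pattern $\sigma$ to each array, with $\psi_\sigma$ as the generating function of $V$ on the arrays of pattern $\sigma$, would give the exact statistic $\frac12(V+c(\sigma)-n)$.

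\end{document}
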